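# A short proof of the Ge–Jing–Pacard theorem on bubble towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Jing and Pacard constructed positive solutions of the slightly supercritical Brezis–Nirenberg problem with towers of arbitrarily many bubbles at several points of a general domain. We give a short, self-contained proof. It uses one ODE lemma about a single bubble, one linear estimate in $L^{2N}$, one contraction, and the Brouwer degree. It needs no matching of Cauchy data, orthogonality conditions, interaction integrals or energy expansion.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, $N\ge5$, and fix $\mu\in\mathbb R$. For small $\varepsilon>0$ put
$$k=\frac{N-2}2,\qquad p_N=\frac{N+2}{N-2},\qquad p=p_N+\varepsilon,\qquad \lambda=\mu\,\varepsilon^{\frac{N-4}{N-2}}.$$
We study
$$\Delta u+\lambda u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}$$

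### Notation and statement

Let $\kappa=(N(N-2))^k$. The *bubbles* are the positive radial solutions of $\Delta U+U^{p_N}=0$ in $\mathbb R^N$. We label them by the coefficient $a>0$ of their tail:
$$U_a(r)=a\,(s^2+r^2)^{-k},\qquad s^{N-2}=a^2/\kappa .$$
We call $s$ the *width* and write $U$ for the bubble of width $1$. Note that
$$U_a(0)=\kappa/a,\qquad U_a(r)\sim a\,r^{2-N}\ \ (r\to\infty),\qquad t^kU_a(tr)=U_{at^{-k}}(r).$$
Set
$$C_1=\frac{1}{N(N-2)^2}\int_0^\infty U^2r^{N-1}dr,\qquad C_2=\frac1N\int_0^\infty U^{p_N+1}r^{N-1}dr,\qquad C_3=\int_{\mathbb R^N}U^{p_N+1}.$$
By scaling, $\int_0^\infty U_a^2r^{N-1}dr=2kC_1a^{2/k}$ and $\int_0^\infty U_a^{p_N+1}r^{N-1}dr=NC_2$.

Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Dirichlet Green function of $\Omega$, with regular part $H$. Fix positive integers $\ell_1,\dots,\ell_m$. For $\zeta=(\Lambda_1,\dots,\Lambda_m,x_1,\dots,x_m)$, with $\Lambda_i>0$ and distinct $x_i\in\Omega$, define
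$$\mathcal F(\zeta)=\sum_i\Lambda_i^2H(x_i,x_i)-\sum_i\sum_{j\ne i}\Lambda_i\Lambda_jG(x_i,x_j)+\sum_i\Big(C_2\ell_i\log\Lambda_i-\mu C_1\Lambda_i^{2/k}\Big).$$

To a number $\Lambda>0$ and an integer $\ell\ge1$ we attach the numbers
$$a_1=\Lambda,\qquad a_{j+1}=(\ell-j)\frac{C_2}{2\kappa}\,a_j\quad(1\le j\le\ell),\qquad b=\frac{C_2\ell}{2\Lambda}-\frac{\mu C_1}{k}\Lambda^{2/k-1}. \tag{2}$$
We also attach the radial solution $W$ of
$$\Delta W+f(W)=0,\qquad W(0)=\frac{\kappa}{a_\ell}\,\varepsilon^{1/2-\ell},\qquad\text{where } f(t)=\lambda t+t_+^p. \tag{3}$$
It exists for all $r$, because $\frac12W'^2+\int_0^Wf$ is nonincreasing and so $|W'|\le C_\varepsilon(1+|W|)$. For $(\Lambda,\ell)=(\Lambda_i,\ell_i)$ we write $a_{ij}$, $b_i$, $W_i$.

**Theorem.** *Let $\zeta^0$ be a nondegenerate critical point of $\mathcal F$, or more generally an isolated critical point at which $\nabla\mathcal F$ has nonzero local degree. For all small $\varepsilon>0$ there are a solution $u_\varepsilon$ of (1) and parameters $\zeta^\varepsilon\to\zeta^0$ with the following properties as $\varepsilon\to0$. Here $\rho>0$ is fixed, and $a_{ij}$, $W_i$ correspond to $\zeta^\varepsilon$.*

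*(i) $|\nabla u_\varepsilon|^2dx\rightharpoonup C_3\sum_i\ell_i\,\delta_{x_i^0}$ in the sense of measures.*

*(ii) Uniformly for $|y|\le\rho$,*
$$u_\varepsilon(x_i^\varepsilon+y)=(1+o(1))\sum_{j=1}^{\ell_i}U_{a_{ij}\varepsilon^{j-1/2}}(y)+O(\sqrt\varepsilon).$$

*(iii) $|u_\varepsilon(x_i^\varepsilon+y)-W_i(y)|\le C\sqrt\varepsilon\,|y|^{3/2}$ for $|y|\le\rho$.*

*(iv) Away from the points $x_i^0$, $\ u_\varepsilon/\sqrt\varepsilon\to\sum_i\Lambda_i^0G(\cdot,x_i^0)$, in $C^1$ up to the boundary and in $C^\infty_{\rm loc}$ in the interior.*

For nondegenerate $\zeta^0$ this is the main theorem of Ge, Jing and Pacard [GJP, Theorem 1], together with the description of the blow-up that follows it. Section 6 compares the statements and corrects two points in the printed formulation. It also proves the case $N=4$.

### Previous work

Del Pino, Dolbeault and Musso [DDM1] found these towers for radial solutions in a ball. The theorem for general domains and several towers was proved in [GJP] by the Cauchy-data gluing method of Mazzeo and Pacard [MaP]. We know of no other proof in that generality. Related constructions are in [DDM3, GJZ].

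Musso and Pistoia [MuP] obtained towers at one point in every domain, with no nondegeneracy assumption. Their result neither contains nor is contained in the theorem above. They use Lyapunov–Schmidt reduction around a sum of bubbles, which remains the standard method for towers; see for example [Pr, ADQ]. Without symmetry, that method needs $N+1$ parameters and orthogonality conditions for each *bubble*, and estimates of the interactions between different scales.

### What is new

Our contribution is the proof. We keep one idea of [GJP]: perturb exact radial solutions by a function that vanishes at the centres to an order between $1$ and $2$. This leaves $N+1$ parameters for each *tower*. We replace all three stages of their argument.

1. **Radial towers.** Sections 4–6 of [GJP] analyse a heteroclinic orbit and its return map, expand solutions of a linearized ODE, and match $\ell$ nonlinear problems on consecutive intervals. We take the explicit initial value problem (3) and apply one lemma $\ell$ times. The lemma computes only limits.
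2. **Linear theory.** Section 7 of [GJP] builds an inverse on a cylinder, separately for low and high modes, with several blow-up cases. We take the Laplacian of the correction as the unknown, in the unweighted space $L^{2N}(\Omega)$. There is then one blow-up argument with one limit equation.
3. **Gluing.** Section 8 of [GJP] solves interior and exterior nonlinear problems and matches their Cauchy data by a further fixed point argument. We solve one equation on all of $\Omega$. We then require the correction and its gradient to vanish at the centres. In the limit these conditions are exactly $\nabla\mathcal F=0$.

Several ingredients are classical. The function $P$ below is Pohozaev's [Po], and the phase-plane picture behind Lemma 1 is in [DDM2, GJP]. Lemma 3 is the usual separation of variables, as in [GJP]. Proving linear estimates by contradiction is standard [DFM]. Normalizing an error by its value and gradient at the centre is familiar from blow-up analysis [ChL].

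We use no result of these papers. We rely only on textbook ODE theory [CL], linear elliptic theory [GT], the Fredholm alternative, the contraction principle and the Brouwer degree.

## 2. Radial towers

Put $\tau=\varepsilon^{1/(N-2)}$, so that $\tau^k=\sqrt\varepsilon$ and $\lambda\tau^2=\mu\varepsilon$.

Let $w$ be a radial solution of
$$\Delta w+\tilde f(w)=0,\qquad \tilde f(t)=\nu t+\theta t_+^p,$$
where $\nu,\theta$ are constants, and let $\tilde F(t)=\int_0^t\tilde f$. Write
$$w=A\,r^{2-N}+B,\qquad A=-\frac{r^{N-1}w'}{2k},\qquad B=w+\frac{rw'}{2k}.$$
The equation gives
$$A'=\frac{r^{N-1}}{2k}\tilde f(w),\qquad B'=-\frac r{2k}\tilde f(w). \tag{4}$$
Let $P=AB-r^N\tilde F(w)/(2k^2)$. By (4), $P'=r^{N-1}\big(kw\tilde f(w)-N\tilde F(w)\big)/(2k^2)$. Since $k(p+1)=N+k\varepsilon$, this reads
$$P'=r^{N-1}\Big(\frac{\varepsilon\theta}{2k(p+1)}\,w_+^{p+1}-\frac{\nu}{2k^2}\,w^2\Big). \tag{5}$$

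The first lemma says how $(A,B)$ changes across one bubble.

**Lemma 1.** *Let $w=w_\varepsilon$ be such solutions on $[\tau,\infty)$. Suppose that, as $\varepsilon\to0$,*
$$\theta\to1,\qquad \nu/\varepsilon\to\nu_0,\qquad A(\tau)/\varepsilon\to\alpha,\qquad B(\tau)\to\kappa/a,$$
*with $a>0$. Define $\beta$ by*
$$a\beta=\frac{\kappa\alpha}{a}+\frac{C_2}2-\frac{\nu_0C_1}{k}a^{2/k}. \tag{6}$$
*Then $A(1/\tau)\to a$ and $B(1/\tau)/\varepsilon\to\beta$. Moreover, for each $R\ge1$,*
$$w=(1+o(1))\,U_a+\varepsilon\alpha\,r^{2-N}+\varepsilon\beta\qquad\text{uniformly on }[\tau,R/\tau]. \tag{7}$$

*Proof. Bounded radii.* Fix $L>1$. Integrating (4) gives
$$w(r)=A(\tau)r^{2-N}+B(\tau)-\int_\tau^rK(r,t)\tilde f(w(t))\,dt, \tag{8}$$
where $K(r,t)=\frac t{2k}\big(1-(t/r)^{N-2}\big)\in[0,t]$. Likewise $U_a(r)=\kappa/a-\int_0^rK(r,t)U_a^{p_N}(t)\,dt$.

Let $e=w-A(\tau)r^{2-N}-U_a$, so that $e(\tau)\to0$. As long as $|e|\le1$, the function $w$ is bounded, because $\varepsilon r^{2-N}\le1$. Since $\tilde f(t)\to t_+^{p_N}$ locally uniformly, we then have, for $r\le L$,
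$$|e(r)|\le o(1)+C\int_\tau^r t\,\big(|e(t)|+\varepsilon t^{2-N}\big)\,dt .$$
Now $\int_\tau^L\varepsilon t^{3-N}dt\to0$. By Gronwall's inequality, $e\to0$ uniformly on $[\tau,L]$. This proves (7) on $[\tau,L]$.

*Large radii.* Let $M=a+|\beta|R^{N-2}+1$. Let $r_*$ be the largest number in $[1,R/\tau]$ such that $|w|\le Mr^{2-N}$ on $[1,r_*]$. Since $U_a<ar^{2-N}$, the first step shows that $r_*\to\infty$ and that
$$|w|\le C(1+r)^{2-N}\quad\text{on }[\tau,r_*].$$
Take any radii $r=r_\varepsilon\to\infty$ with $r\le r_*$. Then $\varepsilon\le R^{N-2}r^{2-N}$ and $\nu r^2\to0$.

We integrate (4) and (5) from $\tau$ to $r$ and use dominated convergence. In (4) the term $\nu w$ contributes $O(|\nu|r^2)$, so
$$A(r)\to\frac1{2k}\int_0^\infty U_a^{p_N}t^{N-1}dt=a.$$
In (5), $w^2t^{N-1}\le C(1+t)^{3-N}$, which is integrable because $N\ge5$. Also $P(\tau)/\varepsilon\to\kappa\alpha/a$, because $\tau^N=o(\varepsilon)$. Hence
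$$\frac{P(r)}\varepsilon\to\frac{\kappa\alpha}a+\frac1{2N}\int_0^\infty U_a^{p_N+1}t^{N-1}dt-\frac{\nu_0}{2k^2}\int_0^\infty U_a^2t^{N-1}dt=a\beta .$$
Finally, $r^N\tilde F(w)=O(|\nu|r^{4-N}+r^{-N})=o(r^{2-N})$. The definition of $P$ now gives
$$B(r)=\varepsilon\beta+o(r^{2-N}),\qquad w(r)=(a+o(1))\,r^{2-N}+\varepsilon\beta. \tag{9}$$

The choice $r=r_*$ yields $|w(r_*)|<Mr_*^{2-N}$ for small $\varepsilon$. Therefore $r_*=R/\tau$, and (9) holds along every sequence $r\to\infty$ with $r\le R/\tau$. With the first step, this proves (7). The choice $r=1/\tau$ gives the two limits. ∎

**Proposition 2.** *Fix $\ell\ge1$ and $R\ge1$. The solution of (3) satisfies*
$$W=(1+o(1))\sum_{j=1}^\ell U_{a_j\varepsilon^{j-1/2}}+\sqrt\varepsilon\,b, \tag{10}$$
*uniformly for $0\le r\le R$ and for $\Lambda$ in compact subsets of $(0,\infty)$.*

*Proof.* It suffices to consider sequences $\varepsilon\to0$ along which $\Lambda$ has a positive limit. Replacing $a_j$ and $b$ by their limits does not affect (10), so we use the same letters for the limits.

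For $1\le j\le \ell$ let $w_j(r)=\varepsilon^{j-1/2}W(\tau^{2j-1}r)$. It solves the equation of Lemma 1 with
$$\theta=\varepsilon^{-(j-1/2)\varepsilon}\to1,\qquad \nu=\lambda\tau^{4j-2}.$$
Thus $\nu_0=\mu$ for $j=1$, and $\nu_0=0$ for $j\ge2$. Since $w_{j-1}(r)=\varepsilon^{-1}w_j(r/\tau^2)$, the corresponding functions $A_j,B_j$ satisfy
$$A_{j-1}(\tau)/\varepsilon=A_j(1/\tau),\qquad B_{j-1}(\tau)=B_j(1/\tau)/\varepsilon. \tag{11}$$

We claim that Lemma 1 applies to $w_j$ with $a=a_j$ and $\alpha=a_{j+1}$. We argue by downward induction.

For $j=\ell$, (3) and (4) give $w_\ell=\kappa/a_\ell+o(1)$ on $[0,\tau]$, $B_\ell(\tau)\to\kappa/a_\ell$, and $A_\ell(\tau)=O(\tau^N)=o(\varepsilon)$. This is the claim, since $a_{\ell+1}=0$.

Suppose the claim holds for $j$. By (2), $\kappa a_{j+1}/a_j=(\ell-j)C_2/2$. So the number $\beta_j$ given by (6) satisfies
$$a_j\beta_j=(\ell-j+1)\frac{C_2}2-\frac{\nu_0C_1}ka_j^{2/k}.$$
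By (2) again, $\beta_j=\kappa/a_{j-1}$ if $j\ge2$, and $\beta_j=b$ if $j=1$. For $j\ge2$, (11) and Lemma 1 give the claim for $j-1$.

It remains to compare (7) with (10). In the scale of $w_j$, the right side of (10) is
$$(1+o(1))\sum_nU_{a_n\varepsilon^{n-j}}+\varepsilon^jb.$$
The $n$-th bubble here has width of order $\tau^{2(n-j)}$. On $[\tau,R/\tau]$ it therefore equals
$$(1+o(1))\,a_n\varepsilon^{n-j}r^{2-N}\quad\text{if }n>j,\qquad (1+o(1))\,\varepsilon^{j-n}\kappa/a_n\quad\text{if }n<j.$$
On that interval $\varepsilon+\varepsilon r^{2-N}\le CU_{a_j}$. So the whole expression is $(1+o(1))U_{a_j}+\varepsilon a_{j+1}r^{2-N}+\varepsilon\beta_j$, in agreement with (7). For $j=\ell$ and $r\le\tau$, both sides are $\kappa/a_\ell+o(1)$. In the original variable these intervals cover $[0,R]$. ∎

## 3. The equation for the correction

Let $D$ be a small closed ball centred at $\zeta^0$ that contains no other critical point of $\mathcal F$. Choose $\rho>0$ so that, for all $\zeta\in D$, the closed balls of radius $2\rho$ about the $x_i$ are disjoint and lie in $\Omega$. **All estimates and limits below are uniform in $\zeta\in D$.**

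Let $\Omega_i=\{|x-x_i|<\rho\}$ and $d(x)=\min_i|x-x_i|$. Fix a smooth function $0\le\chi\le1$, equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge2\rho$. Put $\chi_i=\chi(\cdot-x_i)$ and
$$Z=\sum_i\chi_i\,W_i(\cdot-x_i),\qquad Z_0=\sum_i\chi_i\,\big(\Lambda_i|x-x_i|^{2-N}+b_i\big).$$
Let $U_{ij}=U_{a_{ij}\varepsilon^{j-1/2}}(\cdot-x_i)$. Its width $s_{ij}$ is of order $\tau^{2j-1}$. Proposition 2 gives
$$|Z|\le C\sum_{i,j}U_{ij},\qquad s_{ij}^kZ(x_i+s_{ij}y)\to U(y)\ \text{ locally uniformly in }y\ne0. \tag{12}$$

It also gives $W_i/\sqrt\varepsilon\to\Lambda_ir^{2-N}+b_i$ locally uniformly in $r>0$. This convergence holds in $C^2_{\rm loc}(0,\infty)$, because the functions are radial and their Laplacians $-f(W_i)/\sqrt\varepsilon$ tend to $0$ locally uniformly. Since $\Delta Z+f(Z)=0$ in each $\Omega_i$, we get
$$E:=\varepsilon^{-1/2}\big(\Delta Z+f(Z)\big)\to E_0\quad\text{uniformly in }\Omega, \tag{13}$$
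where $E_0=0$ in the $\Omega_i$ and $E_0=\Delta Z_0$ elsewhere.

Write $\|\cdot\|$ for the norm of $L^{2N}(\Omega)$, and let $\mathcal G=(-\Delta)^{-1}$ with Dirichlet conditions. By the Calderón–Zygmund estimate and Morrey's embedding, $\mathcal G$ is bounded from $L^{2N}$ to $W^{2,2N}\subset C^{1,1/2}(\overline\Omega)$. In particular it is compact into $C^1(\overline\Omega)$.

For $g\in L^{2N}$ and $\phi=\mathcal Gg$, define
$$Tg=\phi-\sum_i\chi_i\,\big[\phi(x_i)+\nabla\phi(x_i)\cdot(x-x_i)\big].$$
Taylor's formula, and the fact that affine functions are harmonic, give
$$|Tg|\le C\|g\|\,d^{3/2}\ \text{ in }\Omega,\qquad -\Delta Tg=g\ \text{ in each }\Omega_i. \tag{14}$$

We shall solve
$$-\Delta\big(Z+\sqrt\varepsilon\,\mathcal Gg\big)=f\big(Z+\sqrt\varepsilon\,Tg\big) \tag{15}$$
for every $\zeta\in D$, and then choose $\zeta$ so that $Tg=\mathcal Gg$. Put
$$V=pZ_+^{p-1},\qquad Q(g)=\varepsilon^{-1/2}\big[f(Z+\sqrt\varepsilon\,Tg)-f(Z)\big]-V\,Tg.$$
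Then (15) becomes
$$g-V\,Tg=E+Q(g). \tag{16}$$

Since $Z\le C\varepsilon^{-\max\ell_i}$, we have $Z_+^\varepsilon\le C$. So (12) gives
$$0\le V\le C\sum_{i,j}U_{ij}^{p_N-1}. \tag{17}$$
The function $\omega(y)=|y|^{3/2}U^{p_N-1}(y)=N(N-2)|y|^{3/2}(1+|y|^2)^{-2}$ lies in $L^{2N}(\mathbb R^N)$, and
$$|x-x_i|^{3/2}U_{ij}^{p_N-1}=s_{ij}^{-1/2}\,\omega\Big(\frac{x-x_i}{s_{ij}}\Big)\le Cs_{ij}^2\,|x-x_i|^{-5/2}.$$
This rescaling preserves the $L^{2N}$ norm, which is why the exponents $2N$ and $3/2$ go together. It follows that
$$\|d^{3/2}V\|\le C,\qquad \|d^{3/2}V\|_{L^1(\Omega)}\to0. \tag{18}$$

## 4. The linear estimate

**Lemma 3.** *If $\Delta\psi+p_NU^{p_N-1}\psi=0$ in $\mathbb R^N\setminus\{0\}$ and $|\psi(y)|\le C|y|^{3/2}$, then $\psi=0$.*

*Proof.* Let $Y$ be a spherical harmonic of degree $n$, and put $z(t)=e^{kt}\int_{S^{N-1}}\psi(e^t\sigma)Y(\sigma)\,d\sigma$. Then
$$z''=\Big((k+n)^2-\frac{N(N+2)}{4\cosh^2t}\Big)z,\qquad |z(t)|\le Ce^{(k+3/2)t}.$$
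Since $\cosh^{-2}$ is integrable, at each end of the line there is a basis of solutions asymptotic to $e^{\pm(k+n)t}$ [CL, Chapter 3, §8].

If $n\le1$, the bound at $-\infty$ excludes both, so $z=0$.

If $n\ge2$, the bound forces $z\to0$ at both ends. The coefficient of $z$ is positive, because $(k+2)^2=(N+2)^2/4>N(N+2)/4$. So $z$ has no positive maximum and no negative minimum, and again $z=0$. ∎

**Lemma 4.** *For small $\varepsilon$, the operator $I-VT$ is invertible on $L^{2N}(\Omega)$, and its inverse is bounded independently of $\varepsilon$ and $\zeta$.*

*Proof.* For fixed $\varepsilon$ the function $V$ is bounded, so $VT$ is compact. By the Fredholm alternative it suffices to prove $\|g\|\le C\|g-VTg\|$.

If this fails, there are sequences $\varepsilon\to0$, $\zeta\in D$ and $g$ such that
$$\|g\|=1,\qquad \|h\|\to0,\qquad\text{where }\psi=Tg,\quad h=g-V\psi.$$
Fix $i,j$ and write $s=s_{ij}$. Put
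$$\tilde\psi(y)=s^{-3/2}\psi(x_i+sy),\qquad \tilde h(y)=s^{1/2}h(x_i+sy),$$
extended by zero to $\mathbb R^N$. Then $\tilde h\to0$ in $L^{2N}(\mathbb R^N)$. By (14), $|\tilde\psi|\le C|y|^{3/2}$ everywhere, and
$$-\Delta\tilde\psi=s^2V(x_i+sy)\,\tilde\psi+\tilde h\qquad\text{for }|y|<\rho/s.$$
By (12) and $s^{-k\varepsilon}\to1$, we have $s^2V(x_i+sy)\to p_NU^{p_N-1}(y)$ locally uniformly in $y\neq0$.

By interior $W^{2,2N}$ estimates, the functions $\tilde\psi$ are precompact in $C_{\rm loc}(\mathbb R^N\setminus\{0\})$. Every limit satisfies the hypotheses of Lemma 3. Hence $\tilde\psi\to0$ pointwise. Dominated convergence, with majorant $C\omega$, gives
$$\big\|U_{ij}^{p_N-1}\psi\big\|=\big\|U^{p_N-1}\tilde\psi\big\|_{L^{2N}(\mathbb R^N)}\to0.$$
There are finitely many pairs $(i,j)$, so $\|V\psi\|\to0$ by (17). Then $1=\|g\|\le\|h\|+\|V\psi\|\to0$, a contradiction. ∎

## 5. Proof of the theorem

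**Step 1: solving (16).** For any fixed $C$, uniformly for $|t|\le C\sqrt\varepsilon$ and $x\in\Omega$,
$$|f'(Z+t)-V|\le|\lambda|+p\,\big|(Z+t)_+^{p-1}-Z_+^{p-1}\big|\le o(1)\,(1+V).$$
Indeed, where $Z\ge\varepsilon^{1/4}$ the ratio of the two powers tends to $1$, and elsewhere both powers tend to $0$. By (14), (18) and the mean value theorem,
$$\|Q(g_1)-Q(g_2)\|\le o(1)\,\|g_1-g_2\|$$
on every fixed ball of $L^{2N}$. Also $Q(0)=0$.

By Lemma 4 and (13), the map $g\mapsto(I-VT)^{-1}(E+Q(g))$ is therefore a contraction of a fixed large ball into itself when $\varepsilon$ is small. Its fixed point $g$ solves (16), with
$$\|g\|\le C,\qquad \|Q(g)\|\to0.$$
For fixed $\varepsilon$, the function $Z\in C^2(\overline\Omega)$ and the operator $T:L^{2N}\to C(\overline\Omega)$ depend continuously on $\zeta$. Hence so does $g$.

**Step 2: the limit of the correction.** By (13), (14) and (18),
$$g-E_0=(E-E_0)+VTg+Q(g)$$
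is bounded in $L^{2N}$ and tends to $0$ in $L^1$. So it tends weakly to $0$ in $L^{2N}$. By compactness of $\mathcal G$, the function $\phi=\mathcal Gg$ satisfies $\phi-\phi_0\to0$ in $C^1(\overline\Omega)$, where
$$\phi_0:=\mathcal GE_0=\sum_j\Lambda_jG(\cdot,x_j)-Z_0. \tag{19}$$
To check the last equality, note that on the right the singularities cancel, the boundary values are zero, and the Laplacian is $-E_0$.

**Step 3: choosing $\zeta$.** In $\Omega_i$, (19) reads
$$\phi_0(x)=-\Lambda_iH(x,x_i)+\sum_{j\ne i}\Lambda_jG(x,x_j)-b_i .$$
By (2), $2b_i$ is the derivative of $C_2\ell_i\log\Lambda_i-\mu C_1\Lambda_i^{2/k}$ with respect to $\Lambda_i$. Since $G$ and $H$ are symmetric,
$$\partial_{\Lambda_i}\mathcal F=-2\phi_0(x_i),\qquad \nabla_{x_i}\mathcal F=-2\Lambda_i\nabla\phi_0(x_i).$$
So the continuous maps
$$\Phi_\varepsilon(\zeta)=\Big(\big(-2\phi(x_i)\big)_i,\ \big(-2\Lambda_i\nabla\phi(x_i)\big)_i\Big)$$
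converge uniformly on $D$ to $\nabla\mathcal F$. For small $\varepsilon$, $\Phi_\varepsilon$ has the same nonzero degree on $D$ as $\nabla\mathcal F$, and hence a zero $\zeta^\varepsilon$. Since $\zeta^0$ is the only zero of $\nabla\mathcal F$ in $D$, we have $\zeta^\varepsilon\to\zeta^0$.

At $\zeta=\zeta^\varepsilon$ we have $Tg=\phi$. By (15), $u_\varepsilon=Z+\sqrt\varepsilon\,\phi$ solves
$$-\Delta u-\lambda u=u_+^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.$$
It is a classical solution by Schauder theory, and $u_\varepsilon(x_i^\varepsilon)=W_i(0)>0$. For small $\varepsilon$, $\lambda$ is below the first Dirichlet eigenvalue, so the maximum principle gives $u_\varepsilon>0$. Thus $u_\varepsilon$ solves (1).

**Step 4: asymptotics.** Property (iii) is (14). Property (ii) follows from (iii) and Proposition 2. The $C^1$ convergence in (iv) follows from Step 2 and $Z/\sqrt\varepsilon\to Z_0$. The limit is positive in $\Omega$, so interior Schauder estimates give convergence of all derivatives.

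By (iv), the energy tends to zero away from the points $x_i^0$, and integration by parts gives
$$\int_{\Omega_i}|\nabla u_\varepsilon|^2=\int_{\Omega_i}\big(u_\varepsilon^{p+1}+\lambda u_\varepsilon^2\big)+O(\varepsilon).$$
Cut $\Omega_i$ into $\ell_i$ pieces along the spheres of radii $\tau^{2j}$, $1\le j<\ell_i$. On the $j$-th piece from the outside, (ii) gives $u_\varepsilon\le CU_{ij}$.

Substitute $x=x_i^\varepsilon+s_{ij}y$ in that piece. The rescaled pieces exhaust $\mathbb R^N\setminus\{0\}$, and $s_{ij}^ku_\varepsilon\to U$ there. By dominated convergence, the integral of $u_\varepsilon^{p+1}$ over the piece is
$$s_{ij}^{-k\varepsilon}\int(s_{ij}^ku_\varepsilon)^{p+1}dy\to C_3.$$
So $\int_{\Omega_i}u_\varepsilon^{p+1}\to\ell_iC_3$. By Hölder's inequality, $\lambda\int_{\Omega_i}u_\varepsilon^2\to0$. This proves (i) and completes the proof of the theorem. ∎

## 6. Complements

Nothing in this section is needed for the proof above.

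### Comparison with the statement in [GJP]

We refer to the arXiv version.

**The function $\mathcal F$.** Substitute $r=e^t$, so that $r^kU=(N(N-2)/4)^{k/2}\cosh^{-k}t$, and use $\int_{\mathbb R}\cosh^{-N}=\frac{N-2}{N-1}\int_{\mathbb R}\cosh^{2-N}$. In the notation of [GJP] this gives
$$C_1=\frac{C_N^{(5)}}{N(N-2)^2}=C_N^{(1)},\qquad C_2=\frac{C_N^{(4)}}2=C_N^{(2)}.$$
So $\mathcal F$ is exactly their $\mathcal F_\mu$.

**The scales.** Their concentration parameters are
$$\bar\varepsilon_{i,j}=1/s_{ij}=d_{ij}\,(\varepsilon^{1/2-j})^{2/(N-2)},\qquad d_{ij}=\sqrt{N(N-2)}\;a_{ij}^{-2/(N-2)}.$$
Thus (2) determines the positive limits of all the $d_{ij}$. For $j=1$ it gives their relation $\Lambda_i^{2/(N-2)}d_{i1}\to\sqrt{N(N-2)}$.

**The energy constant.** The constant $C_N^{(3)}$ is printed there as $\int U^{p_N}$. This is a misprint for the energy of one bubble, $\int|\nabla U|^2=\int U^{p_N+1}=C_3$.

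**The error in the profile.** The comment after their Theorem 1 says that $u_\varepsilon-\sum_jU_{ij}\to0$ in $L^\infty$ near $x_i$. This is true for $\ell_i=1$. For $\ell_i\ge2$ no solution satisfies it, and the error must be measured in relative terms, as in (ii). We prove both assertions.

Let $\ell_i=1$. The functions $w_1$ and $U_\Lambda$ of Proposition 2 agree at $0$. On $[0,\rho/\tau]$ we have $|w_1|\le CU_\Lambda$, and $\theta=1+O(\varepsilon|\log\varepsilon|)$. Hence
$$|\tilde f(w_1)-U_\Lambda^{p_N}|\le CU_\Lambda^{p_N-1}|w_1-U_\Lambda|+C\varepsilon|\log\varepsilon|\,U_\Lambda .$$
We have $\int_0^\infty tU_\Lambda^{p_N-1}dt<\infty$ and $\int_0^{\rho/\tau}tU_\Lambda\,dt=O(|\log\varepsilon|)$. Gronwall's inequality in (8), started at $0$, gives $|w_1-U_\Lambda|\le C\varepsilon\log^2\varepsilon$. With (iii), we get $|u_\varepsilon-U_{i1}|\le C\sqrt\varepsilon\log^2\varepsilon\to0$ in $\Omega_i$.

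Let $\ell_i\ge2$. Suppose a solution $u$ differs by a bounded amount, near a point $\xi$, from a sum of bubbles centred at $\xi$ with widths of order $\tau^{2j-1}$, $1\le j\le\ell_i$. Let $s$ be the smallest width. Then $v(y)=s^ku(\xi+sy)$ equals $U+O(\varepsilon)$ on the unit ball, and
$$-\Delta v=s^{-k\varepsilon}v^p+\lambda s^2v.$$
Testing against a fixed nonnegative bump function gives $s^{-k\varepsilon}=1+O(\varepsilon)$. But $s^{-k\varepsilon}-1\sim(\ell_i-\frac12)\,\varepsilon\log(1/\varepsilon)$, a contradiction.

### Dimension four

The last remark of [GJP] announces a similar result for $N=4$, without proof.

*The theorem holds for $N=4$, with $\lambda=\mu/\log(1/\varepsilon)$ and $C_1=1/4$.*

*Proof.* Only Lemma 1 changes. Its hypothesis on $\nu$ becomes $\nu\varepsilon^{-1}\log(1/\varepsilon)\to\nu_0$. In Proposition 2 this holds with the same values of $\nu_0$ as before.

In the step on large radii we still have $\nu r^2\to0$ and $A(r)\to a$. Now $\int_\tau^rw^2t^3dt=O(\log r)$, so (5) gives $P(r)=O(\varepsilon)$. Thus, whenever $r\to\infty$ with $r\le r_*$,
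$$B(r)=O(\varepsilon)+o(r^{-2}),\qquad w(r)=(a+o(1))\,r^{-2}+O(\varepsilon).$$
If $\tau r\to0$, then $\varepsilon=o(r^{-2})$, and this is already (9). If $\tau r$ stays away from $0$, the estimate for $w$ gives
$$\int_\tau^rw^2t^3dt=\big(\tfrac12a^2+o(1)\big)\log(1/\varepsilon).$$
Then $P(r)/\varepsilon\to a\beta$, with $C_1=1/4$ in (6), and (9) follows as before. Every sequence has a subsequence of one of these two kinds. The rest of the proof is unchanged. ∎
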